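\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbN}{\mathbb N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Gr}{\operatorname{Gr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Failure of Teichm\"uller contraction for real critical exponents and for grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

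\begin{document}

\begin{abstract}
Thurston's pull-back map does not expand the Teichm\"uller metric. This fact underlies the classical proofs of rigidity and monotonicity of entropy in the family $1-a|x|^\ell$ with even $\ell$. The real pull-back map is defined for every $\ell>1$, and we determine for which exponents it keeps this property. If $\ell$ is not an even integer, then there are superstable parameters at which it expands a tangent vector at its own fixed point, and the same holds for any given iterate. As an application, we show that conformal grafting with weight $t$ is $1$-Lipschitz for all closed surfaces and all simple closed curves if and only if $t$ is a multiple of $2\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Recall that a parameter $a\in(0,2]$ in the unimodal family
$$
f_a(x)=1-a|x|^\ell,\qquad x\in[-1,1],\quad \ell>1,
$$
is \emph{superstable} if the critical point $0$ is periodic. Its orbit is then a finite set whose largest point is the critical value $1$.

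For a finite set $P\subset\bbR$ with at least three points, let $\cT_P$ be the space of increasing maps $\phi\colon P\to\bbR$, modulo post-composition with increasing affine maps. The \emph{Teichm\"uller distance} between $\phi_0$ and $\phi_1$ is $\frac12\log K$, where $K$ is the least dilatation of a quasiconformal self-map of the upper half-plane $\bbH$ that fixes $\infty$ and takes $\phi_0(x)$ to $\phi_1(x)$ for all $x\in P$. With this distance, $\cT_P$ is an isometrically embedded real slice of the Teichm\"uller space of the sphere marked at $P\cup\{\infty\}$.

\begin{definition}
Let $a$ be superstable, and let $P$ be the critical orbit of $f_a$. The \emph{Thurston map} $\sigma_a\colon\cT_P\to\cT_P$ is given by
\begin{equation}
\label{eq-sigma}
(\sigma_a\phi)(x)=\sgn(x)\,\bigl(\phi(1)-\phi(f_a(x))\bigr)^{1/\ell}.
\end{equation}
The class of the inclusion $P\subset\bbR$ is a fixed point of $\sigma_a$. We write $T_a$ for the derivative of $\sigma_a$ at this point.
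\end{definition}

If $\ell$ is an even integer, quasiconformal maps lift under $z\mapsto z^\ell$, and so $\sigma_a$ does not increase distances. This is the starting point of the proof of monotonicity of entropy by J.~Milnor and W.~Thurston \cite{MT}; see also \cite{DH}. In the dual form, it says that the push-forward does not increase the $L^1$-norm of a quadratic differential. M.~Tsujii \cite{Ts} derived positive transversality from this inequality.

Formula \eqref{eq-sigma} makes sense for all $\ell>1$, and it is natural to ask whether the contraction survives when the covering $z\mapsto z^\ell$ is no longer available. A positive answer would carry the classical theory over to real exponents. G.~Levin, W.~Shen and S.~van~Strien \cite{LSS} replaced the contraction by a lifting property for holomorphic motions, and obtained transversality for large $\ell$ under a restriction on the combinatorics. M.~Benedicks and A.~Rodrigues \cite{BR} approach monotonicity for all $\ell>1$ through a contraction property of the Thurston map; see also the recent preprint \cite{Pre} on this family. To our knowledge, it has not been decided which exponents give non-expansion in the Teichm\"uller metric. We prove that only the classical ones do.

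\begin{theorem}
\label{th-main}
Suppose that $\ell>1$ is not an even integer. Then there exists $\lambda=\lambda(\ell)>1$ with the following property. For every $M\in\bbN$, there are superstable parameters $a$, arbitrarily close to $2$, such that in the Teichm\"uller norm
$$
\|T_a^m\|>\lambda\qquad\text{for all }1\le m\le M.
$$
\end{theorem}

By Royden's theorem, holomorphic self-maps of a Teichm\"uller space do not increase the Teichm\"uller distance. Hence we have:

\begin{corollary}
For $\ell$ and $a$ as in Theorem~\ref{th-main}, none of the maps $\sigma_a,\dots,\sigma_a^M$ extends to a holomorphic self-map of the Teichm\"uller space of the sphere marked at $P\cup\{\infty\}$.
\end{corollary}

\begin{remark}
The parameter $a$ depends on $M$, so Theorem~\ref{th-main} gives no lower bound on the spectral radius of $T_a$. It is consistent with monotonicity of entropy, and it does not decide whether the iterates of $\sigma_a$ converge.
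\end{remark}

Pulling back by a real power amounts to inserting a sector into the plane. On a hyperbolic surface, the same operation is known as grafting. Let $S$ be a closed surface of genus at least two, let $\gamma$ be an essential simple closed curve on $S$, and let $t>0$. For $X$ in the Teichm\"uller space $\cT(S)$, the Riemann surface $\gr_{t\gamma}X$ is obtained by cutting $X$ along the geodesic homotopic to $\gamma$ and inserting a flat cylinder of height $t$. K.~Scannell and M.~Wolf \cite{SW} proved that $\gr_{t\gamma}$ is a homeomorphism of $\cT(S)$. Y.-E.~Choi, D.~Dumas and K.~Rafi \cite{CDR} proved that grafting maps are uniformly Lipschitz in the Teichm\"uller metric. In \S~\ref{sec-graft} we show that the Lipschitz constant cannot be taken to be $1$, and we find all weights for which it can.

\begin{theorem}
\label{th-graft}
Let $t>0$. The map $\gr_{t\gamma}\colon\cT(S)\to\cT(S)$ is $1$-Lipschitz for all $S$ and $\gamma$ if and only if $t\in2\pi\bbN$.
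\end{theorem}

The ``if'' part is a standard consequence of the theory of projective structures with Fuchsian holonomy \cite{Go}; the converse is the new statement.

Both theorems reduce to comparing the norms of two quadratic differentials that have the same poles and residues, but live on strips of different widths $H$ and $h$. We show that the inequality for the widths $(H,h)$ implies an inequality of the same kind for $(H-h,h)$. Repeating this step, we reach the remainder of $H$ modulo $h$, where the inequality is easy to test. The step relies on Runge's theorem, which allows us to prescribe the phase of a differential on one part of the strip while barely changing the differential on the other part. Rational approximation was used in a similar spirit by V.~Bo\v zin, N.~Lakic, V.~Markovi\'c and M.~Mateljevi\'c \cite{BLMM} in their study of uniquely extremal maps.

\section{The Teichm\"uller norm in logarithmic coordinates}

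We use the following standard facts; see \cite{GL}. A tangent vector to $\cT_P$ at the inclusion is a function $v\colon P\to\bbR$, modulo affine functions. A cotangent vector has the form
$$
\Lambda(v)=\sum_{x\in P}a_xv(x),\qquad a_x\in\bbR,\quad \sum a_x=\sum xa_x=0.
$$
Up to a universal constant factor, which we omit, the infinitesimal form of the Teichm\"uller distance is dual to the norm
\begin{equation}
\label{eq-norm}
\|\Lambda\|=\int_{\bbH}\Bigl|\sum_{x\in P}\frac{a_x}{z-x}\Bigr|.
\end{equation}
Here and below, integrals over plane domains are taken with respect to area. If $\{0,1\}\subset P\subset[-1,1]$, $\|v\|\le1$ and $v(0)=v(1)=0$, then
\begin{equation}
\label{eq-zyg}
|v(x)-v(y)|\le C|x-y|\log\frac{4}{|x-y|}\qquad\text{for distinct }x,y\in P,
\end{equation}
with a universal constant $C$.

For $h>0$, let $\Sigma_h=\{0<\Im z<h\}$, and set
$$
K_h^+(z)=\frac{\pi}{2h}\coth\frac{\pi z}{2h},\qquad
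K_h^-(z)=\frac{\pi}{2h}\Bigl(\sinh\frac{\pi z}{2h}\Bigr)^{-1}.
$$
Both kernels have residue $1$ at $0$ and are real on $\bbR$. On the line $\Im z=h$, the first one is real and the second one is purely imaginary.

By a \emph{charge} we mean a finite sum $\nu=\sum b_j\delta_{t_j}$ with $b_j,t_j\in\bbR$; its \emph{mass} is $\sum b_j$. We write $K*\nu(z)=\sum b_jK(z-t_j)$.

\begin{definition}
For a charge $\nu$, let
$$
F_h^\pm(\nu)=\int_{\Sigma_h}|K_h^\pm*\nu|,
$$
where in the case of $F_h^+$ we require that $\nu$ has mass zero. For two charges $\nu_+,\nu_-$ of total mass zero, let
$$
N_h(\nu_+,\nu_-)=\int_{\Sigma_h}\bigl|K_h^+*\nu_+(z)+K_h^+*\nu_-(z-ih)\bigr|.
$$
\end{definition}

The kernel $K_h^-$ is integrable on $\Sigma_h$. Each of the functions $K_h^+(z)$ and $K_h^+(z-ih)$ differs from $\frac{\pi}{2h}\sgn\Re z$ by an integrable function. Since translations are continuous in $L^1$, the above integrals are finite and depend continuously on the points $t_j$. Clearly, $N_h$ is symmetric in its two arguments and does not change when both charges are translated by the same amount.

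The identities $K_h^+(z)\pm K_h^+(z-ih)=K_{h/2}^\pm(z)$ and the reflection in the line $\Im z=h/2$ give
\begin{equation}
\label{eq-NF}
N_h(\nu,0)=F_h^+(\nu),\qquad N_h(\nu,\nu)=2F_{h/2}^+(\nu),\qquad N_h(\nu,-\nu)=2F^-_{h/2}(\nu).
\end{equation}
If $\tilde\nu_\pm$ are the images of $\nu_\pm$ under $t\mapsto t/d$, then a linear change of variable gives
\begin{equation}
\label{eq-scale}
N_\pi(\tilde\nu_+,\tilde\nu_-)=\frac1d\,N_{d\pi}(\nu_+,\nu_-).
\end{equation}

\begin{lemma}
\label{lem-log}
Let $p\in P$, $x_j\in P\setminus\{p\}$, and $\sum b_j=0$. Then the cotangent vector
$$
\Lambda(v)=\sum_j b_j\,\frac{v(x_j)-v(p)}{x_j-p}
$$
has norm $N_\pi(\nu_+,\nu_-)$, where $\nu_\pm=\sum_{\pm(x_j-p)>0}b_j\,\delta_{\log|x_j-p|}$.
\end{lemma}

\begin{proof}
We may assume that $p=0$. The rational function in \eqref{eq-norm} is $q(z)=\sum b_j/(z(z-x_j))$. Since $\sum b_j=0$, for $z=e^\zeta$ we have
$$
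z^2q(z)=\sum_j\frac{b_j}{2}\,\frac{z+x_j}{z-x_j}=K_\pi^+*\nu_+(\zeta)+K_\pi^+*\nu_-(\zeta-i\pi).
$$
The exponential maps $\Sigma_\pi$ onto $\bbH$ with Jacobian $|z|^2$, and the lemma follows.
\end{proof}

\section{From charges to entire functions}

Let $\cE$ be the space of functions
$$
Z(z)=\int_\bbR\widehat Z(\xi)e^{i\xi z}\,d\xi
$$
that are real on $\bbR$ and such that $e^{c\xi}\widehat Z(\xi)$ is a Schwartz function for every real $c$. These functions are entire and decay rapidly in each horizontal strip. For a multiplier $m(\xi)$, we write $mZ$ for the function with the Fourier transform $m\widehat Z$. For instance, the multiplier $e^{-y\xi}$ takes $Z(z)$ to $Z(z+iy)$. We set
$$
\|Z\|_H=\int_{\Sigma_H}|Z|\quad\text{for }H>0,\qquad \|Z\|_0=0.
$$

Fix $h>0$. For $H\ge0$, consider the multipliers
$$
A_H=\frac{\sinh H\xi}{\sinh h\xi},\qquad B_H=\frac{\cosh H\xi}{\cosh h\xi},\qquad C_H=\frac{\sinh H\xi}{\cosh h\xi}.
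$$
They are smooth, and together with all their derivatives they are $O(e^{(H-h)|\xi|})$. The first two preserve $\cE$, and the third one maps $\cE$ to $i\cE$.

\begin{definition}
A multiplier $m\in\{A_H,B_H,C_H\}$ is \emph{non-expanding} if $\|mZ\|_h\le\|Z\|_H$ for all $Z\in\cE$.
\end{definition}

\begin{lemma}
\label{lem-repr}
Let $H>0$ and $Z\in\cE$. Put $s^+(t)=\frac1\pi\Im Z(t+iH)$ and $s^-(t)=-\frac1\pi\Re Z(t+iH)$. Then $\int s^+\,dt=0$, and on $\Sigma_H$ and $\Sigma_h$ respectively,
\begin{align*}
K_H^+*s^+(z)&=Z(z-iH), & K_h^+*s^+(z)&=(A_HZ)(z-ih),\\
K_H^-*s^-(z)&=iZ(z-iH), & K_h^-*s^-(z)&=i(B_HZ)(z-ih).
\end{align*}
\end{lemma}

\begin{proof}
By Cauchy's theorem, $\int Z(t+iH)\,dt=\int Z(t)\,dt$ is real, so $\int s^+\,dt=0$.

Consider the identities in the first column. In each of them, both sides are holomorphic in $\Sigma_H$, continuous up to the boundary, and tend to zero as $\Re z\to\pm\infty$. By the Plemelj formula, both sides have imaginary part $-\pi s^\pm$ on $\bbR$. On the line $\Im z=H$, both sides are real in the first identity, and both are purely imaginary in the second one. Thus the difference of the two sides extends by reflections to a bounded entire function, and so it vanishes.

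Comparing the Fourier transforms, we see that
$$
\Im (A_HZ)(t+ih)=\Im Z(t+iH),\qquad \Re(B_HZ)(t+ih)=\Re Z(t+iH).
$$
Hence the second column is the first one, applied to $A_HZ$ and $B_HZ$ with $h$ in place of $H$.
\end{proof}

\begin{lemma}
\label{lem-smooth}
Let $H>0$. If $F_h^+(\nu)\le F_H^+(\nu)$ for all charges of mass zero, then $A_H$ is non-expanding. If $F_h^-(\nu)\le F_H^-(\nu)$ for all charges, then $B_H$ is non-expanding.
\end{lemma}

\begin{proof}
Let $Z\in\cE$, let $s^\pm$ be as in Lemma~\ref{lem-repr}, and let $w\in\{h,H\}$. Since $\int s^+\,dt=0$,
$$
K_w^+*s^+=\int_\bbR K_w^+*(\delta_t-\delta_0)\,s^+(t)\,dt.
$$
The map $t\mapsto K_w^+*(\delta_t-\delta_0)\in L^1(\Sigma_w)$ is continuous, and its norm is $O(1+|t|)$. So Riemann sums for this integral provide charges $\nu_n$ of mass zero with $K_w^+*\nu_n\to K_w^+*s^+$ in $L^1(\Sigma_w)$, for both values of $w$. By Lemma~\ref{lem-repr} and the symmetry of $|Z|$ and $|A_HZ|$ with respect to $\bbR$, we get
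$$
F_H^+(\nu_n)\to\|Z\|_H,\qquad F_h^+(\nu_n)\to\|A_HZ\|_h.
$$
This proves the first statement. The second one is proved in the same way, using the continuous bounded map $t\mapsto K_w^-*\delta_t$.
\end{proof}

\section{Prescribing the phase}

The next lemma says that the triangle inequality can be made almost an equality on an outer part of a strip, at no cost on the inner part.

\begin{lemma}
\label{lem-runge}
Let $0\le\delta<H$ and $\Omega=\{\delta<\Im z<H\}$. Let $Z\in\cE$, $R\in L^1(\Omega)$ and $\eps>0$. Then there exist $\eta\in(\delta,H)$ and a sequence $Z_n\in\cE$ such that
\begin{equation}
\label{eq-close}
\sup_{|y|\le\eta}\int_\bbR|(Z_n-Z)(x+iy)|\,dx\to0
\end{equation}
and
\begin{equation}
\label{eq-gain}
\liminf_{n\to\infty}\int_\Omega\bigl(|Z_n+R|-|Z_n|\bigr)\ge\int_\Omega|R|-\eps.
\end{equation}
\end{lemma}

\begin{proof}
Approximate $R$ in $L^1(\Omega)$, within $\eps/2$, by a finite sum $\sum r_j\chi_{S_j}$, where $r_j\ne0$ and $S_j\subset\Omega$ are disjoint closed squares. Let $u_j=r_j/|r_j|$. Then
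\begin{equation}
\label{eq-squares}
\sum_j\int_{S_j}\Re(\bar u_jR)-\int_{\Omega\setminus\bigcup S_j}|R|\ \ge\ \int_\Omega|R|-\eps.
\end{equation}
Indeed, the left-hand side and $\int_\Omega|R|$ are both $1$-Lipschitz functions of $R\in L^1(\Omega)$, and they agree on the step function.

Choose $\eta\in(\delta,H)$ so that all the squares lie in $\{\Im z>\eta\}$. Let $E$ be the union of the strip $\{|\Im z|\le\eta\}$, the point $\infty$, the squares $S_j$, and their mirror images $S_j^*$ in the real line. This is a compact subset of the sphere. Its complement has two components, which contain the points $\pm i(H+1)$. Define a holomorphic function on a neighborhood of $E$ by letting it be $0$ near the strip and near $\infty$, $e^{z^2}(u_j-Z(z))$ near $S_j$, and $e^{z^2}(\bar u_j-Z(z))$ near $S_j^*$. By Runge's theorem, it is a uniform limit on $E$ of rational functions $\rho_n$ with poles only at $\pm i(H+1)$. Averaging $\rho_n(z)$ with $\overline{\rho_n(\bar z)}$, we may assume that $\rho_n$ is real on $\bbR$.

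Put $Y_n=\rho_ne^{-z^2}$. The functions $Z+Y_n$ satisfy \eqref{eq-close} and converge to $u_j$ uniformly on each $S_j$. To make them entire, convolve $Y_n|_\bbR$ with a Gaussian probability density. The result $\tilde Y_n$ belongs to $\cE$. By Cauchy's theorem, on each line $\Im z=y$ with $|y|\le H$ it equals the convolution of the same Gaussian with the restriction of $Y_n$ to this line. If the Gaussian is narrow enough, then $\tilde Y_n$ is $1/n$-close to $Y_n$ on all these lines, both uniformly and in $L^1$. So $Z_n=Z+\tilde Y_n\in\cE$ satisfies \eqref{eq-close}, and $Z_n\to u_j$ uniformly on $S_j$.

We have $|Z_n+R|-|Z_n|\ge-|R|$ everywhere, and
$$
|Z_n+R|-|Z_n|\ge\frac{\Re(\overline{Z_n}R)}{|Z_n|}\qquad\text{wherever }Z_n\ne0.
$$
Using the second inequality on the squares and the first one elsewhere, we deduce \eqref{eq-gain} from \eqref{eq-squares}.
\end{proof}

\section{Comparison of strips}

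For $H\ge h$ and $\delta=H-h$, a direct computation gives
\begin{equation}
\label{eq-euclid}
A_H=e^{-\delta\xi}+e^{h\xi}A_\delta,\qquad
B_H=e^{-\delta\xi}+e^{h\xi}C_\delta,\qquad
C_H=-e^{-\delta\xi}+e^{h\xi}B_\delta.
\end{equation}

\begin{lemma}[{\bf Subtraction lemma}]
\label{lem-step}
Let $H\ge h$ and $\delta=H-h$. Let $(m,m')$ be one of the pairs $(A_H,A_\delta)$, $(B_H,C_\delta)$, $(C_H,B_\delta)$. If $m$ is non-expanding, then so is $m'$.
\end{lemma}

\begin{proof}
Write $m=\pm e^{-\delta\xi}+e^{h\xi}m'$ as in \eqref{eq-euclid}. For $Z\in\cE$ and $z\in\Omega=\{\delta<\Im z<H\}$, put $R_Z(z)=\pm(m'Z)(z-iH)$, with the same sign. Then
$$
(mZ)(z-i\delta)=\pm\bigl(Z(z)+R_Z(z)\bigr).
$$
So the assumption on $m$ means that
\begin{equation}
\label{eq-hyp}
\int_\Omega\bigl(|Z+R_Z|-|Z|\bigr)\le\|Z\|_\delta\qquad\text{for all }Z\in\cE.
\end{equation}
Since $|m'Z|$ is symmetric with respect to $\bbR$, we also have $\int_\Omega|R_Z|=\|m'Z\|_h$.

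We claim that for each $\eta>\delta$ there is a constant $C_\eta$ such that
\begin{equation}
\label{eq-cont}
\|m'Y\|_h\le C_\eta\int_\bbR|Y(x+i\eta)|\,dx\qquad\text{for all }Y\in\cE.
\end{equation}
Indeed, for $0\le y\le h$, the function $x\mapsto(m'Y)(x+iy)$ is obtained from $Y(x+i\eta)+Y(x-i\eta)$ by applying the multiplier $m'(\xi)e^{-y\xi}/(2\cosh\eta\xi)$. This multiplier and its derivatives are $O(e^{(\delta-\eta)|\xi|})$, uniformly in $y$. Therefore it acts as the convolution with a kernel whose $L^1$-norm is bounded uniformly in $y$. This proves \eqref{eq-cont}.

Now fix $Z\in\cE$ and $\eps>0$, and let $Z_n$ be given by Lemma~\ref{lem-runge} for $R=R_Z$. By \eqref{eq-close} and \eqref{eq-cont}, we have $\|Z_n\|_\delta\to\|Z\|_\delta$ and $R_{Z_n}\to R_Z$ in $L^1(\Omega)$. Inequality \eqref{eq-hyp} for $Z_n$ gives
$$
\int_\Omega\bigl(|Z_n+R_Z|-|Z_n|\bigr)\le\|Z_n\|_\delta+\int_\Omega|R_{Z_n}-R_Z|.
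$$
By \eqref{eq-gain}, in the limit we obtain $\|m'Z\|_h-\eps\le\|Z\|_\delta$. Since $\eps$ is arbitrary, $m'$ is non-expanding.
\end{proof}

\begin{lemma}
\label{lem-base}
If $0<\delta<h$, then $A_\delta$ is not non-expanding.
\end{lemma}

\begin{proof}
Suppose that it is. Let $r=h/\delta>1$ and $w_n=r^n\delta$. The space $\cE$ is invariant under dilations, so for every $n\ge0$,
$$
\Bigl\|\frac{\sinh w_n\xi}{\sinh w_{n+1}\xi}\,Z\Bigr\|_{w_{n+1}}\le\|Z\|_{w_n}\qquad\text{for all }Z\in\cE.
$$
Take $Z=e^{-z^2}$ and $s(t)=\frac1\pi\Im Z(t+i\delta)$. Composing these inequalities and using Lemma~\ref{lem-repr}, we get
$$
\int_{\Sigma_{w_n}}|K^+_{w_n}*s|=\Bigl\|\frac{\sinh\delta\xi}{\sinh w_n\xi}\,Z\Bigr\|_{w_n}\le\|Z\|_\delta.
$$
As $n\to\infty$, the functions $K_{w_n}^+*s$ converge pointwise on $\bbH$ to $\Phi(z)=\int s(t)(z-t)^{-1}dt$. By Fatou's lemma, $\Phi$ is integrable on $\bbH$. On the other hand, $\int s\,dt=0$, and Cauchy's theorem gives
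$$
c:=\int_\bbR ts(t)\,dt=\frac1\pi\Im\int_\bbR(u-i\delta)e^{-u^2}du\ne0.
$$
Thus $\Phi(z)\sim c/z^2$ as $z\to\infty$ in the sector $\pi/4\le\arg z\le3\pi/4$. This contradicts integrability.
\end{proof}

\begin{theorem}
\label{th-strips}
Let $H,h>0$.
\begin{itemize}
\item If $H/h$ is not an integer, then $F_h^+(\nu)>F_H^+(\nu)$ for some charge $\nu$ of mass zero.
\item If $H/h$ is an even integer, then $F_h^-(\nu)>F_H^-(\nu)$ for some charge $\nu$.
\end{itemize}
\end{theorem}

\begin{proof}
If the first statement fails, then $A_H$ is non-expanding by Lemma~\ref{lem-smooth}. Applying Lemma~\ref{lem-step} $\lfloor H/h\rfloor$ times, we see that $A_\delta$ is non-expanding for some $\delta\in(0,h)$. This contradicts Lemma~\ref{lem-base}.

If the second statement fails, then $B_H$ is non-expanding. By Lemma~\ref{lem-step}, so are $C_{H-h}$, $B_{H-2h}$, \dots, $B_0$. Hence $\|B_0Z\|_h\le\|Z\|_0=0$ for all $Z\in\cE$. This is impossible, since $B_0=1/\cosh h\xi$ does not vanish.
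\end{proof}

\section{Expansion of the Thurston map}

We first find critical orbits that approximate any given finite configuration.

\begin{lemma}
\label{lem-orbits}
Let $U_1,\dots,U_p\subset(-1,1)$ be open intervals. There are superstable parameters $a$, arbitrarily close to $2$, whose critical orbit meets each $U_j$.
\end{lemma}

\begin{proof}
The map $f=f_2$ takes each of the intervals $(-1,0)$, $(0,1)$ onto $(-1,1)$. It expands the metric $|dx|/(1-x^2)$ by the factor
$$
\frac{\ell(1-x^2)}{2|x|(1-|x|^\ell)}\ge\frac{1+|x|}{2|x|}\ge1.
$$
Let $\pm x_0$ be the zeros of $f$. Suppose that an open interval $J\subset(-1,1)$ contains no iterated preimage of $0$. Since $f(x)>x$ on $(-1,0]$, no orbit stays in $(-1,0)$, and so $f^n(J)\subset(-x_0,x_0)$ for infinitely many $n$. At these times the length of $f^n(J)$ in our metric is bounded, and at each of them it gets multiplied by at least $(1+x_0)/(2x_0)>1$. This is a contradiction. Therefore the iterated preimages of $0$ are dense, and each open interval has a subinterval that an iterate of $f$ maps onto $(-1,1)$.

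It follows that there is a point $z\in(-1,1)$ whose orbit under $f$ visits each $U_j$ and then hits $0$. If $a_0<2$ is close enough to $2$, this point has a continuation $z(a)\in(-1,1)$, $a\in[a_0,2]$, with the same property for $f_a$. Let $g_a(y)=-((1-y)/a)^{1/\ell}$ be the left inverse branch of $f_a$, and let $z_n(a)=g_a^n(z(a))$.

We have $z_n(2)>-1=f_2(1)$ for all $n$. The sequence $z_n(a_0)$ converges to the negative fixed point of $f_{a_0}$ on $\bbR$, which is less than $-1$. So $z_n(a_0)<f_{a_0}(1)$ for large $n$. Hence $z_n(a)=f_a(1)$ for some $a\in(a_0,2)$. This parameter is superstable, and its critical orbit contains the orbit of $z(a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
Since $\ell/2$ is not an integer, Theorem~\ref{th-strips} and \eqref{eq-NF} provide a charge $\nu=\sum_{j=1}^pb_j\delta_{t_j}$ of mass zero such that
$$
\lambda_0:=\frac{N_\pi(2\nu,0)}{N_{\ell\pi}(\nu,\nu)}=\frac{F^+_\pi(\nu)}{F^+_{\ell\pi/2}(\nu)}>1.
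$$
Fix $\lambda\in(1,\lambda_0)$ and $M\in\bbN$. Put $b_{p+j}=b_j$ and $t_{p+j}=t_j$; the sums below are over $1\le j\le2p$.

Let $\eps>0$ be small. By Lemma~\ref{lem-orbits}, there is a superstable parameter $a\in(2-\eps,2)$ whose critical orbit $P$ contains points $x_1,\dots,x_p>0$ and $x_{p+1},\dots,x_{2p}<0$ with
$$
\bigl|\ell\log|x_j|-t_j-\log\eps\bigr|<\eps.
$$
Write $f=f_a$ and $y_j=f(x_j)=1-a|x_j|^\ell$. The implied constants below depend only on $\ell$, $\nu$ and $M$. For $0\le k<M$, consider the cotangent vectors
$$
\Lambda(v)=\sum_jb_j\frac{v(x_j)-v(0)}{x_j},\qquad
L_k(v)=\sum_jb_j\frac{v(f^k(y_j))-v(f^k(1))}{f^k(y_j)-f^k(1)}.
$$

For small $\eps$, the points $1,f(1),\dots,f^M(1)$ are close to $\pm1$. So on a fixed neighborhood of $1$, the functions $f^k$ and $1/(f^k)'$ with $k\le M$ are uniformly bounded in $C^2$. In particular, the points $f^k(y_j)$ lie on one side of $f^k(1)$, at distances comparable to $\eps$, and
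$$
\log|f^k(y_j)-f^k(1)|=t_j+c_k+O(\eps),
$$
where $c_k$ does not depend on $j$. By Lemma~\ref{lem-log}, formula \eqref{eq-scale}, and the continuity and translation invariance of $N_h$, as $\eps\to0$ we have
\begin{equation}
\label{eq-limits}
\ell\,\|\Lambda\|\to N_{\ell\pi}(\nu,\nu),\qquad \|L_k\|\to N_\pi(2\nu,0).
\end{equation}

Differentiating \eqref{eq-sigma}, we see that $T_a$ is induced by the operator
$$
Tv(x)=\frac{v(f(x))-v(1)}{f'(x)}\quad\text{for }x\ne0,\qquad Tv(0)=0.
$$
Since $xf'(x)=\ell(f(x)-1)$, it follows that
\begin{equation}
\label{eq-first}
\ell\,\Lambda\circ T=L_0.
\end{equation}
This already proves the theorem for $m=1$.

To treat the iterates, let $\|v\|\le1$, normalized by $v(0)=v(1)=0$. For $y\in P$ near $1$, induction on $k$ gives
\begin{equation}
\label{eq-iter}
T^kv(y)=\frac{v(f^k(y))}{(f^k)'(y)}-\sum_{i=1}^k\frac{T^{k-i}v(1)}{(f^i)'(y)}.
\end{equation}
By \eqref{eq-zyg}, $v$ is uniformly bounded. Taking $y=1$ in \eqref{eq-iter}, we see inductively that $T^kv(1)=O(1)$ for $k\le M$. Thus
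$$
T^kv(y)=\frac{v(f^k(y))-v(f^k(1))}{(f^k)'(y)}+u(y),
$$
where $u$ is uniformly bounded in $C^2$ near $1$. Since $\sum b_j=0$, we have $L_0(u)=O(\eps)$. Therefore
$$
L_0(T^kv)=\sum_jb_j\,\frac{v(f^k(y_j))-v(f^k(1))}{f^k(y_j)-f^k(1)}\,(1+O(\eps))+O(\eps).
$$
By \eqref{eq-zyg}, each difference quotient here is $O(\log(1/\eps))$. We conclude that
$$
\|L_0\circ T^k-L_k\|=O(\eps\log(1/\eps)).
$$
Together with \eqref{eq-limits} and \eqref{eq-first}, this gives
$$
\|T_a^{k+1}\|\ge\frac{\|\Lambda\circ T^{k+1}\|}{\|\Lambda\|}=\frac{\|L_0\circ T^k\|}{\ell\,\|\Lambda\|}\to\lambda_0\qquad\text{as }\eps\to0,
$$
for each $0\le k<M$. For small $\eps$, all these norms exceed $\lambda$.
\end{proof}

\section{Power maps and the Lipschitz constant of grafting}
\label{sec-graft}

For $d>1$, let $p_d(x)=\sgn(x)|x|^{1/d}$. We call a quasiconformal self-map of $\bbH$ \emph{normalized} if it fixes $0$, $1$ and $\infty$. Recall that normalized $K$-quasiconformal maps form a compact family with respect to uniform convergence on $\overline\bbH$ in the spherical metric. Such maps converge whenever their Beltrami coefficients converge almost everywhere.

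\begin{lemma}
\label{lem-power}
Suppose that $d>1$ is not an odd integer. Then for some $K$ there is a normalized $K$-quasiconformal map $F\colon\bbH\to\bbH$, with compactly supported Beltrami coefficient, such that $p_d\circ F\circ p_d^{-1}\colon\bbR\to\bbR$ has no $K$-quasiconformal extension to $\bbH$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th-strips} and \eqref{eq-NF}, there are charges of total mass zero with
$$
N_\pi(\nu_+,\nu_-)>N_{d\pi}(\nu_+,\nu_-).
$$
Indeed, we can take $\nu_-=0$ if $d$ is not an integer, and $\nu_-=-\nu_+$ if $d$ is even.

Let $P$ consist of $0$ and the points $\pm e^t$, where $t$ runs over the atoms of $\nu_\pm$. Represent points of $\cT_P$ by maps with $\phi(0)=0$, and define $\tau\colon\cT_P\to\cT_{p_d(P)}$ by $\tau(\phi)=p_d\circ\phi\circ p_d^{-1}$. In the coordinates $\log|\phi(x)|$, this map is the division by $d$. By Lemma~\ref{lem-log} and \eqref{eq-scale}, it pulls back a cotangent vector of norm $\frac1dN_{d\pi}(\nu_+,\nu_-)$ to one of norm $\frac1dN_\pi(\nu_+,\nu_-)$. So the derivative of $\tau$ at the inclusion $\phi_0$ has norm greater than $1$, and there is $\phi_1\in\cT_P$ with
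$$
\operatorname{dist}(\tau(\phi_0),\tau(\phi_1))>\operatorname{dist}(\phi_0,\phi_1)=:\tfrac12\log K.
$$
Let $F$ be a $K$-quasiconformal map taking $\phi_0$ to $\phi_1$; after rescaling $\phi_1$, it is normalized. Then $p_d\circ F\circ p_d^{-1}$ has no $K$-quasiconformal extension.

Finally, restrict the Beltrami coefficient of $F$ to compact sets that exhaust $\bbH$. The corresponding normalized maps $F_n$ are $K$-quasiconformal and converge to $F$. By compactness, $p_d\circ F_n\circ p_d^{-1}$ has no $K$-quasiconformal extension for large $n$, and we replace $F$ by $F_n$.
\end{proof}

To pass to closed surfaces, we use the following result from \cite{Sc}.

\begin{theorem}[P.~Scott]
\label{th-scott}
Let $\Gamma$ be a cocompact torsion-free Fuchsian group, let $\Gamma_0<\Gamma$ be finitely generated, and let $E\subset\bbH/\Gamma_0$ be compact. Then there is a finite-index subgroup $\Gamma'<\Gamma$ containing $\Gamma_0$ such that $E$ projects injectively to $\bbH/\Gamma'$.
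\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th-graft}]
Suppose that $t\notin2\pi\bbN$. Then $d=1+t/\pi$ is not an odd integer. Let $F$ and $K$ be as in Lemma~\ref{lem-power}, and let $\mu$ be the Beltrami coefficient of $F$.

Take a cocompact torsion-free Fuchsian group containing an element $g$ with the axis $\tilde\gamma=i\bbR_+$. Apply Theorem~\ref{th-scott} to $\Gamma_0=\langle g^n\rangle$ and to the closed $n$-neighborhood of the core geodesic of $\bbH/\Gamma_0$. We obtain closed surfaces $X_n=\bbH/\Gamma_n$ on which $\tilde\gamma$ projects to a simple closed geodesic $\gamma_n$. Distinct lifts of $\gamma_n$ are at distance at least $2n$ from each other, and the injectivity radius of $X_n$ at the projection of $i$ tends to infinity.

For large $n$, the $\Gamma_n$-translates of the support of $\mu$ are disjoint. Spreading $\mu$ over these translates, we get a $\Gamma_n$-invariant Beltrami coefficient $\mu_n$, and $\mu_n\to\mu$ pointwise. The corresponding normalized maps $F_n$ are $K$-quasiconformal and converge to $F$. Let $X_n'=\bbH/F_n\Gamma_nF_n^{-1}$, marked by $F_n$. Then
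$$
\operatorname{dist}(X_n,X_n')\le\tfrac12\log K.
$$
Let $\gamma_n'\subset X_n'$ be the geodesic in the class of $\gamma_n$. Since $F_n$ fixes $0$ and $\infty$, one of its lifts is $\tilde\gamma$. The distance between two disjoint geodesics tends to infinity exactly when the extremal distance between the two boundary arcs that they cut off does. The latter is distorted by $F_n$ by a factor of at most $K$. So the least distance between distinct lifts of $\gamma_n'$ also tends to infinity.

We now describe grafting by a Beltrami coefficient. Let $\Theta\colon[0,\pi]\to[0,\pi+t]$ be the increasing homeomorphism that is affine on $[\pi/4,3\pi/4]$ and has slope $1$ elsewhere. Put
$$
G(re^{i\theta})=r^{1/d}e^{i\Theta(\theta)/d}.
$$
This is a normalized quasiconformal map, and $G|_\bbR=p_d$. Its Beltrami coefficient $\beta$ is supported in a bounded neighborhood of $\tilde\gamma$ and is invariant under the stabilizer of $\tilde\gamma$ in $\mathrm{PSL}_2(\bbR)$. Transport $\beta$ by isometries to all lifts of $\gamma_n$. For large $n$, the supports are disjoint, and we obtain a $\Gamma_n$-invariant Beltrami coefficient $\beta_n$. In the coordinate $\log z$, it stretches a flat collar of $\gamma_n$ from the height $\pi/2$ to the height $\pi/2+t$. Hence it defines the marked Riemann surface $\gr_{t\gamma_n}X_n$. Define $\beta_n'$ in the same way for $X_n'$. All lifts other than $\tilde\gamma$ leave every compact subset of $\bbH$, so $\beta_n\to\beta$ and $\beta_n'\to\beta$ pointwise. Therefore the corresponding normalized maps $G_n$ and $G_n'$ both converge to $G$.

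Suppose that all the maps $\gr_{t\gamma_n}$ are $1$-Lipschitz. Then there is a $K$-quasiconformal map $\gr_{t\gamma_n}X_n\to\gr_{t\gamma_n}X_n'$ that respects the markings. A suitable lift of it to $\bbH$ has the boundary values $G_n'\circ F_n\circ G_n^{-1}$. By compactness, the limit of these boundary maps,
$$
G\circ F\circ G^{-1}|_\bbR=p_d\circ F\circ p_d^{-1},
$$
has a $K$-quasiconformal extension. This contradicts the choice of $F$.

For completeness, we include the argument for $t\in2\pi\bbN$. In this case $\gr_{t\gamma}X$ carries a complex projective structure $\Gr_{t\gamma}X$, continuous in $X$, whose holonomy is the Fuchsian representation of $X$ \cite{Go}. Given $X,X'\in\cT(S)$, lift the Beltrami coefficient of the Teichm\"uller map $X\to X'$ to $\bbH$, extend it to the sphere by reflection, and call the result $\kappa$. For $s\in[0,1]$, let $W_s$ be the quasiconformal map of the sphere with the coefficient $s\kappa$ that fixes $0,1,\infty$. It defines a path $X_s$ from $X$ to $X'$.

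Post-composing the developing map of $\Gr_{t\gamma}X$ with $W_s$, we obtain a path of projective structures. It has the same initial point and the same holonomy as the path $\Gr_{t\gamma}X_s$. The holonomy map is a local homeomorphism \cite{He}, so the two paths coincide. Thus $\gr_{t\gamma}X'$ is obtained from $\gr_{t\gamma}X$ by a Beltrami coefficient of norm at most $\|\kappa\|_\infty$, and $\gr_{t\gamma}$ is $1$-Lipschitz.
\end{proof}

\end{document}
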